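\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\order}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Realization of the hydrohedron by first-order hyperbolic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causality confines the transport coefficients of a relativistic medium, in units of the
radius of convergence $R$ of the gradient expansion, to a convex set called the
hydrohedron. It has not been known how much of this set is occupied by actual theories.
We show that every point of it is a limit of hydrodynamic modes of stable symmetric
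hyperbolic systems with finitely many fields and no characteristic faster than light.
The systems are obtained by hyperbolizing a truncated gradient expansion along the light
cone. For diffusion and sound they can be made rotation invariant in any dimension.
We then deduce that the bound $DR\le 16/(3\pi)$ on the diffusivity is optimal, determine
the attainable diffusive coefficients at every order, and show that two other
published bounds are not optimal.
\end{abstract}

\section{Introduction}
The slow motions of a medium near equilibrium are described by \emph{hydrodynamic modes}.
These are dispersion relations
\begin{align*}
    \omega(k) = \sum_{n\ge1} c_n k^n
\end{align*}
for plane waves $\exp(i(kx-\omega t))$, and the $c_n$ are the transport coefficients.
Take the speed of light to be one and let $R$ be the radius of convergence of the series.
Heller, Serantes, Spali\'nski and Withers \cite{heller2023,heller2024} derived from
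causality and stability the inequality
\begin{align} \label{causal}
    \Im \omega(k) \le |\Im k|, \qquad k\in\CC,\ |k|<R.
\end{align}
It confines the numbers $R^{n-1}c_n$ to a convex set, which they named the
\emph{hydrohedron}. For instance, a diffusive mode $\omega=-iDk^2+\dots$ obeys
$DR\le 16/(3\pi)$.

The converse question has remained open: which points of the hydrohedron belong to a
causal and stable theory? Inequality \eqref{causal} concerns one mode on one disc.
A theory must extend that mode to a global spectral curve, all of whose branches obey the
inequality in the whole plane. It was suggested in \cite{heller2024} that such global
information might lead to a smaller region.

Here we show that it does not, even for the most elementary theories, namely
\begin{align} \label{system}
    \partial_t q + A\,\partial_x q = Bq, \qquad A=A^*, \quad \|A\|\le 1, \quad B+B^*\le0,
\end{align}
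with constant matrices of finite size. We call \eqref{system} a \emph{causal relaxation
system}. In several dimensions we require the same of the flux matrix in each unit
direction. The frequencies of \eqref{system} are the eigenvalues of $kA+iB$, and pairing
the eigenvalue equation with the eigenvector gives \eqref{causal}.

Sections \ref{sec:diffusion} and \ref{sec:sound} recall two classical examples.
In Section~\ref{sec:general} we attach to them a ladder of auxiliary variables and give a
condition under which the result is a causal relaxation system.
In Section~\ref{sec:accuracy} we prove that these systems approximate every point of the
hydrohedron. Section~\ref{sec:bounds} derives optimal bounds on transport, and
Section~\ref{sec:discussion} lists some remaining questions.

\subsection{Prior work and motivation}
The theories located within the hydrohedron in \cite{heller2024} include holographic,
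kinetic and Israel--Stewart models. Apart from degenerate limits, they lie in its
interior. The same paper shows that parts of the boundary cannot be attained, so the
natural question concerns the closure of the set of attained points.

The closest work to ours is that of Serantes \cite{serantes2026}. Building on a theorem of
Knese, he shows that a polynomial spectral curve satisfies the causality inequality on all
branches if and only if it is the spectral curve of a system \eqref{system}. These systems
therefore account for all causal and stable linear models with finitely many fields and
derivatives. He asks whether such additional structure yields tighter bounds, and obtains
sharp ones in terms of a different scale, a relaxation time built from $B$. Those bounds do
not determine the attainable values of $R^{n-1}c_n$. Moment bounds for real dispersion
relations are studied in \cite{pajer2026}.

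Gavassino \cite{gavassino2026} and Brants \cite{brants2026} embed very general dispersion
relations in causal theories, including relations that violate \eqref{causal}. A system
with finitely many fields cannot do this, since the analytic continuation of a mode is again
a mode. Their constructions therefore do not decide whether the bounds are sharp.

Our ladder of auxiliary variables is loosely modeled on the \emph{hyperbolization} of Ketcheson and Biswas \cite{ketcheson2024}.
They represent the successive derivatives in an equation of arbitrary order by auxiliary
variables, and replace the constraints between these variables by relaxation equations
with a time scale $\tau$. The result is a symmetric first-order system whose slow
eigenvalue approximates the original dispersion relation. Its characteristic speeds
diverge as $\tau\to0$. To keep them at most one, we relax the derivatives along the light
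cone, and we restore stability by lengthening the ladder. The weights on the ladder are
found by classical methods of polynomial approximation in two complex variables.

\subsection{Diffusion} \label{sec:diffusion}
Let $-1<v<1$ and $s=\sqrt{1-v^2}$. Consider
\begin{align} \label{base}
    \partial_t U + A_0\,\partial_x U = -\rho\, e,
\end{align}
where $e$ is the last coordinate vector, the last component of $U$ is called $j$, and
\begin{align} \label{diffusion}
    U=\begin{bmatrix} u\\ j\end{bmatrix}, \quad
    A_0=\begin{bmatrix} v & s\\ s & -v\end{bmatrix}, \qquad
    L=\omega-vk, \quad M=\omega^2-k^2 .
\end{align}
With the closure $\rho=j/T$, the dispersion relation is $L-iTM=0$. For $v=0$ this is
Cattaneo's model \cite{cattaneo1958}, with hydrodynamic mode
\begin{align} \label{cattaneo}
    \omega(k)=\frac{1-\sqrt{1-4T^2k^2}}{2iT}.
\end{align}
Thus $D=T$ and $R=1/(2T)$. The product $DR=1/2$ is less than a third of the bound
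$16/(3\pi)$.

\subsection{Sound} \label{sec:sound}
Now take \eqref{base} with
\begin{align} \label{sound}
    U=\begin{bmatrix} u\\ w\\ j\end{bmatrix}, \quad
    A_0=\begin{bmatrix} 0&v&0\\ v&0&s\\ 0&s&0\end{bmatrix}, \qquad
    L=\omega^2-v^2k^2, \quad M=\omega(\omega^2-k^2).
\end{align}
Up to scaling, $u$ is the energy density, $w$ the momentum density and $j$ the viscous
pressure. The energy flux is proportional to the momentum density, as in any relativistic
fluid. The closure $\rho=j/T$ gives linearized Israel--Stewart theory \cite{israel1979},
again with dispersion relation $L-iTM=0$.

In both examples $\|A_0\|=1$ and $M=\det(\omega-kA_0)$, while $L$ is the minor obtained by
deleting the last row and column. The parameters $v$ and $T$ fix $c_1$ and $c_2$, and leave
no control over the other coefficients or over $R$. We will gain that control by changing
only the closure.

Our results are as follows:
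\begin{itemize}
    \item hydrodynamic modes of causal relaxation systems are dense in the hydrohedron,
          and any finite number of coefficients of an interior point can be matched exactly;
    \item the same holds for diffusion and for sound within rotation-invariant systems in
          any dimension;
    \item the closure of the set of attainable diffusive coefficients is given, at each
          order, by an explicit test.
\end{itemize}
All of these concern linear classical models. We make no claim about realization by
quantum field theories.

\section{A general approach to causal hyperbolization} \label{sec:general}

\subsection{Necessary conditions}
Let $\HH$ be the set of holomorphic functions $f$ on the open unit disc with
\begin{align*}
    f(0)=0, \qquad \Im f(k)\le|\Im k| ,
\end{align*}
with the topology of locally uniform convergence. This is the hydrohedron in the form we
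use; the explicit inequalities of \cite{heller2024} are consequences of membership in
$\HH$. If a hydrodynamic mode of \eqref{system} has finite radius of convergence $R$, then
the \emph{normalized mode} $\omega(Rk)/R$ lies in $\HH$.

We call $f$ \emph{real} if $f(-\bar k)=-\overline{f(k)}$. The real functions form the sound
cross-section $\HH_s$, and the real even functions form the diffusion cross-section
$\HH_d$. We call $f\in\HH$ \emph{strict} if it is holomorphic near the closed disc,
$|f'(0)|<1$, and for some $c>0$
\begin{align} \label{strict}
    \Im f(k)\le|\Im k|-c|k|^2, \qquad |k|\le1 .
\end{align}

\begin{lemma} \label{lem:H}
The sets $\HH$, $\HH_s$ and $\HH_d$ are convex and compact, and the strict functions form
a dense convex subset of each. Every $f\in\HH$ has $f'(0)\in[-1,1]$.
\end{lemma}
\begin{proof}
Convexity is clear. Since $\Im f\le1$ and $f(0)=0$, compactness follows from the
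Borel--Carath\'eodory inequality and Montel's theorem. Letting $k\to0$ along the real and
imaginary axes gives the claim about $f'(0)$. For $0<r,\epsilon<1$, the function
$(1-\epsilon)f(rk)/r-i\epsilon k^2/2$ has the symmetries of $f$ and satisfies
\eqref{strict} with $c=\epsilon/2$. It is strict, and it tends to $f$ as $r\to1$ and
$\epsilon\to0$.
\end{proof}

\subsection{The relaxation ladder}
If $\tau(\partial_t\pm\partial_x)y'=y-y'$, then $(y-y')/\tau$ is a relaxed version of the
derivative $(\partial_t\pm\partial_x)y$. The characteristic speed is $\pm1$ whatever the
value of $\tau$. On plane waves $y'=z_\pm y$, where
\begin{align} \label{z}
    z_\pm=\frac{1}{1-i\tau(\omega\mp k)}, \qquad\text{equivalently}\qquad
    \omega\mp k=\frac{z_\pm-1}{i\tau z_\pm}.
\end{align}
Write $z^\nu=z_+^{\nu_+}z_-^{\nu_-}$. Let $P=\sum P_\nu z^\nu$ and $Q=\sum Q_\nu z^\nu$ be
polynomials, with $\nu$ ranging over a finite rectangle $0\le\nu_\pm\le n$ and $Q_0\neq0$.
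For $\nu\ne0$, define the parent $\nu'$ by lowering $\nu_+$ by one if $\nu_+>0$, and by
lowering $\nu_-$ by one otherwise. We supplement \eqref{base} with
\begin{subequations} \label{ladder}
\begin{align}
    \tau(\partial_t\pm\partial_x)\,y_\nu & = y_{\nu'}-y_\nu, \qquad \nu\ne0, \label{rung}\\
    j=\sum_\nu Q_\nu y_\nu, \qquad \rho & =\sum_\nu P_\nu y_\nu , \label{closure}
\end{align}
\end{subequations}
where the sign in \eqref{rung} is that of the index lowered. The first relation in
\eqref{closure} defines $y_0$ in terms of the other variables. Thus \eqref{base} and
\eqref{ladder} form a first-order system for $U$ and the $y_\nu$ with $\nu\neq0$.

For plane waves, the triangular equations \eqref{rung} give $y_\nu=z^\nu y_0$. The remaining
equations for $(U,y_0)$ have determinant
\begin{align} \label{F}
    \det\begin{bmatrix}\omega-kA_0 & iPe\\ -e^T & Q\end{bmatrix}=iF,
    \qquad F=PL-iQM .
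\end{align}
Hence the characteristic polynomial of the system is a nonzero constant times $F$ times a
product of factors $\omega\mp k+i/\tau$.

\subsection{A stable hyperbolization}
For a power series $g=\sum g_\nu z^\nu$, put $\|g\|=\sum|g_\nu|$. The following condition
does not involve the length of the ladder.

\begin{thm} \label{thm:stability}
Let $\Re T>0$. There is $\eta>0$, depending only on $T$, such that if
\begin{align} \label{small}
    \|P-1\|+\|Q-T\|<\eta,
\end{align}
then for every $\tau>0$ the system \eqref{base}, \eqref{ladder} is a causal relaxation
system after a rescaling of the $y_\nu$. Moreover $B=0\oplus B'$ with $B'+B'^*<0$, where
the zero block acts on the components of $U$ other than $j$.
\end{thm}
\begin{proof}
Take $\eta<|T|$, so that $Q_0\ne0$. Choose weights $\gamma_\nu>0$ with
$\gamma_\nu\ge|(P-1)_\nu|+|(Q-T)_\nu|$ and $W=\sum\gamma_\nu<\eta$. Let $\bar\gamma_\nu$ be
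the sum of the weights of $\nu$ and all its descendants, and use the energy
\begin{align*}
    \tfrac12|U|^2+\tau\sum_{\nu\ne0}\bar\gamma_\nu|y_\nu|^2 .
\end{align*}
In variables for which this is half the Euclidean norm squared, $A$ is the direct sum of
$A_0$ and a diagonal matrix with entries $\pm1$. The rate of energy production is
\begin{align*}
    \Re\langle Bq,q\rangle
    =-\Re(\rho\bar j)+2\sum_{\nu\ne0}\bar\gamma_\nu\Re\big((y_{\nu'}-y_\nu)\bar y_\nu\big).
\end{align*}
Let $S=\sum_\nu\gamma_\nu|y_\nu|^2$. The second term is at most
$\sum_{\nu\neq0}\bar\gamma_\nu(|y_{\nu'}|^2-|y_\nu|^2)$. Summing along the path from $0$ to
each index shows that this equals $W|y_0|^2-S$. By the Cauchy--Schwarz inequality,
$|\rho-y_0|$ and $|j-Ty_0|$ are at most $\sqrt{WS}$. Therefore
\begin{align*}
    -\Re\langle Bq,q\rangle
    \ge(\Re T-W)|y_0|^2+(1-W)S-(1+|T|)\sqrt{WS}\,|y_0|
    \ge\tfrac12\big(\Re T\,|y_0|^2+S\big)
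\end{align*}
if $\eta$ is small. The last expression is positive definite in $j$ and the $y_\nu$,
$\nu\ne0$. The other components of $U$ neither receive nor enter a source term.
\end{proof}

\subsection{Isotropic systems} \label{sec:isotropic}
Suppose that $P$ and $Q$ have real coefficients and are symmetric in $z_+,z_-$. In the case
\eqref{diffusion}, suppose also that $v=0$. In any space dimension, let $u$ be a scalar.
Let $j$ be a vector in the case \eqref{diffusion}. In the case \eqref{sound}, let $w$ be a
vector and $j$ a scalar. Replace $\partial_x$ in \eqref{base} by $\nabla$, meaning the
gradient of a scalar and the divergence of a vector. Keep \eqref{closure}, and replace
\eqref{rung} by
\begin{align} \label{iso}
    \tau(\partial_t y_\nu\pm\nabla\tilde y_\nu)=y_{\nu'}-y_\nu, \qquad
    \tau(\partial_t\tilde y_\nu\pm\nabla y_\nu)=\tilde y_{\nu'}-\tilde y_\nu, \qquad
    \tilde y_0=0 .
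\end{align}
Here $y_\nu$ has the same type (scalar or vector) as $j$, and $\tilde y_\nu$ has the other
type.

This system is real and rotation invariant. The proof of Theorem~\ref{thm:stability} applies
with the pair $(y_\nu,\tilde y_\nu)$ in place of $y_\nu$. In each unit direction the flux
matrix is symmetric, has norm one, and vanishes on transverse components. For longitudinal
plane waves, $y_\nu+\tilde y_\nu$ solves \eqref{rung} and $y_\nu-\tilde y_\nu$ solves its
mirror image. Hence $y_\nu$ is $y_0$ times the symmetrization of $z^\nu$. Since $P$ and $Q$
are symmetric, \eqref{F} is unchanged, and every zero of $F$ is a mode.

\section{Accuracy of the causal approximation} \label{sec:accuracy}
Condition \eqref{small} makes the closure nearly constant for $|z_\pm|\le1$. A hydrodynamic
mode, however, lies outside that set except at $k=0$, and there $P$ and $Q$ can be almost
arbitrary. This leads to our main result.

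\begin{thm} \label{thm:main}
Let $f$ be strict, $m\ge1$ and $\epsilon>0$. There is a causal relaxation system with a
hydrodynamic mode $\omega$ that is holomorphic near the closed unit disc and satisfies
\begin{align} \label{error}
    |\omega(k)-f(k)|\le\epsilon|k|^{m+1}, \qquad |k|\le1 .
\end{align}
It can be chosen in each of the following ways.
\begin{enumerate}
    \item[(a)] The system is one-dimensional with exactly one conserved density, and
          $\omega(k)$ is a simple eigenvalue for all $|k|\le1$. If $f$ is real, so are the
          coefficients.
    \item[(b)] If $f\in\HH_d$, the system is real and rotation invariant in any given
          dimension, and its only conserved density is a scalar.
    \item[(c)] If $f\in\HH_s$ and $f'(0)\ne0$, the system is real and rotation invariant in
          any given dimension. It conserves exactly energy and momentum, through the first
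          two equations of \eqref{base} with \eqref{sound}, and its sound modes are
          $\omega(k)$ and $\omega(-k)$.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:landscape}
The closure of the set of normalized hydrodynamic modes of causal relaxation systems is
$\HH$. The normalized diffusive and sound modes of the systems in (b) and (c) have closures
$\HH_d$ and $\HH_s$. If $(c_1,\dots,c_m)$ lies in the relative interior of the projection of
one of these three sets (with $c_1\neq0$ in case (c)), then a system of the corresponding
kind has a mode with exactly these coefficients and with $R>1$.
\end{cor}
\begin{proof}
Let $f_*$ be the mode \eqref{cattaneo} with $T=1/2$. It lies in $\HH_d$ and has radius of
convergence one. For $f\in\HH$, the radius of $(1-t)f+tf_*$ is exactly one for all but at
most one $t\in(0,1)$. So it suffices to approximate functions $f$ of radius one.

Lemma~\ref{lem:H} and Theorem~\ref{thm:main} give modes $\omega_n\to f$ with radii $R_n>1$.
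(In case (c), mix in a small multiple of $k$ if the derivative at zero vanishes.) Suppose
that $R_n\ge r>1$ along a subsequence. The functions $\omega_n(rk)/r$ then lie in the
compact set $\HH$, so $f$ extends to $|k|<r$, a contradiction. Hence $R_n\to1$ and the
normalized modes converge to $f$.

A convex set in finite dimensions has the same relative interior as its closure. Thus an
interior point of a projection comes from a strict function, and \eqref{error} gives the
last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Replacing $f$ by a Taylor polynomial of high degree preserves its symmetries and its
strictness, and changes it by an arbitrarily small multiple of $|k|^{m+1}$. So we may assume
that $f=vk-iDk^2+\dots$ is a polynomial. By \eqref{strict}, $\Re D>0$. Put
\begin{align*}
    h_1=\omega-f(k), \qquad h_2=\omega-f(-k).
\end{align*}
In cases (a) and (b) we use \eqref{diffusion} and set $h=h_1$. In case (c) we use
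\eqref{sound} and set $h=h_1h_2$. The index $l$ will run over the factors $h_l$ of $h$.
Then $h=0$ is the dispersion relation of the high-order equation that we want to
hyperbolize.

\begin{lemma} \label{lem:ab}
There are polynomials $a,b$ in $(\omega,k)$ with $h=aL-ibM$, $a(0)=1$ and $\Re b(0)>0$.
If $f$ is real, they are polynomials in $i\omega$ and $ik$ with real coefficients. In cases
(b) and (c) they are even in $k$.
\end{lemma}
\begin{proof}
For \eqref{diffusion}, write $f=vk-ik^2g(k)$. Since $s^2k^2=(\omega+vk)L-M$, we can take
$b=g/s^2$ and $a=1+i(\omega+vk)b$.

For \eqref{sound}, write $f(k)+f(-k)=-2ik^2g_1$ and $f(k)f(-k)=-v^2k^2+k^4g_2$, with $g_1,g_2$
even and $g_1(0)=D$. Then $h=L+2i\omega k^2g_1+k^4g_2$. Using $v^2k^4=\omega^2k^2-k^2L$ and
$s^2\omega k^2=\omega L-M$, we can take
\begin{align*}
    b=\frac{2g_1-i\omega g_2/v^2}{s^2}, \qquad a=1-\frac{k^2g_2}{v^2}+i\omega b .
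\end{align*}
The symmetries can be read off from these formulas.
\end{proof}

From now on we work in the coordinates $z=(z_+,z_-)$ of \eqref{z}, in which $\omega$ and $k$
are holomorphic wherever $z_+z_-\ne0$. Let
\begin{align*}
    K=\{|z_+|\le1,\ |z_-|\le1\}, \qquad o=(1,1), \qquad
    \Gamma=\{h=0,\ |k|\le1\}, \qquad X=K\cup\Gamma .
\end{align*}
The point $o$ corresponds to $\omega=k=0$. We take $\tau$ so small that the denominators in
\eqref{z} do not vanish on $\Gamma$. Then $\Gamma$ is a compact subset of
$\{z_+z_-\neq0\}$.

The condition $|z_\pm|\le1$ means $\Im(\omega\mp k)\ge-\frac\tau2|\omega\mp k|^2$. So on $K$
we have $\Im\omega\ge|\Im k|-\tau(|\omega|^2+|k|^2)$. For $|k|\le1$ we also have
\eqref{strict} and $|\omega|^2\le2|h_l|^2+C|k|^2$. Hence we can fix $\tau$ so small that
\begin{align} \label{margin}
    \Im h_l\ge\tfrac c2|k|^2-\tfrac12|h_l|^2
    \qquad\text{for } z\in K \text{ with } z_+z_-\ne0,\ |k|\le1 .
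\end{align}
In particular, $\Gamma\cap K=\{o\}$.

Let $T=b(0)$. For a large integer $n$, the functions
\begin{align*}
    \tilde a=(z_+z_-)^na, \qquad \tilde b=(z_+z_-)^nb
\end{align*}
are polynomials in $z$, with $\tilde a(o)=1$ and $\tilde b(o)=T$. The choice
$(P,Q)=(\tilde a,\tilde b)$ hyperbolizes the high-order equation exactly. It cannot give a
causal relaxation system, because $f$ violates \eqref{causal} for large complex $k$. The
choice $(P,Q)=(1,T)$ does give one, but matches only two coefficients. We will pass from the
first choice on $\Gamma$ to the second on $K$ by means of a holomorphic cutoff.

Recall that the hull $\hat X$ consists of the points $x$ with $|p(x)|\le\max_X|p|$ for all
polynomials $p$, and that $X$ is polynomially convex if $\hat X=X$. We use three classical
facts \cite{hormander1990,stout2007}.
\begin{enumerate}
    \item[(F1)] (Oka--Weil.) A polynomially convex compact set has arbitrarily small Stein
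          neighborhoods. A function holomorphic near the set is a uniform limit of
          polynomials on some neighborhood of it.
    \item[(F2)] (Cousin.) If a Stein open set is the union of open sets $U_1$ and $U_2$, then
          every holomorphic function on $U_1\cap U_2$ equals $g_1-g_2$ with $g_i$
          holomorphic on $U_i$.
    \item[(F3)] (Rossi.) If $x\in\hat X$ is the center of a closed ball $\mathcal B$ disjoint
          from $X$, then $x$ lies in the hull of $\hat X\cap\partial\mathcal B$.
\end{enumerate}
The next two lemmas adapt standard arguments, for attaching a piece of a curve to a
polynomially convex set and for constructing peak functions.

\begin{lemma} \label{lem:convex}
The set $X$ is polynomially convex.
\end{lemma}
\begin{proof}
Let $\ell$ be the total degree of $h$. Its top-degree part is a constant times $k^\ell$.
By \eqref{z}, $H=(z_+z_-)^\ell h$ is a polynomial in $z$ whose zero set $\mathcal C$ meets
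the axes only at $z=0$. A point outside $K\cup\mathcal C$ is separated from $X$ by
$z_+^NH$ or $z_-^NH$ with $N$ large. So $Y=\hat X\setminus X$ is contained in
$\mathcal C\setminus K$. The latter set lies in one or two graphs over the $k$-plane, which
cross at finitely many points.

Suppose that $Y$ is not empty. By (F3) it has no isolated points, so it contains a point
that is not a crossing. Let $x$ be any such point and let $\mathcal B$ be a small ball about
it. Then $k$ maps $\mathcal C\cap\partial\mathcal B$ bijectively onto a Jordan curve around
$k(x)$. Since $k$ is a uniform limit of polynomials on $\mathcal B$, (F3) shows that $k(x)$
lies in the hull of $k(\hat X\cap\partial\mathcal B)$. A proper closed subset of a Jordan
curve is its own hull. Hence $\hat X$ contains all of $\mathcal C\cap\partial\mathcal B$,
and by the maximum principle all of $\mathcal C\cap\mathcal B$.

Thus, away from crossings, $Y$ is both open and closed in $\mathcal C\setminus X$. Say that
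it contains such a point on the graph of $f$; the other graph is treated in the same way.
Put
\begin{align*}
    \psi(k)=\max_\pm\log|z_\pm(f(k),k)| .
\end{align*}
This function is subharmonic away from finitely many poles and tends to $-\infty$ as
$k\to\infty$. It is finite for $|k|\le1$, and positive for $0<|k|\le1$ by \eqref{margin}.
Apart from finitely many points, $Y$ contains the graph over some component $O$ of
$\{|k|>1,\ \psi>0\}$. Since $\hat X$ is bounded, $\psi$ is bounded on $O$.

Let $O'=O$ if the closure of $O$ misses the unit circle. Otherwise $O$ contains an annulus
$1<|k|<1+\delta$, and we let $O'=O\cup\{|k|\le1\}$. In both cases $O'$ is bounded and open,
$\psi$ is subharmonic on $O'$, and $\psi=0$ on $\partial O'$. This contradicts $\psi>0$ on
$O$.
\end{proof}

\begin{lemma} \label{lem:peak}
For each $l$ there is a function $G_l$, holomorphic near $X$ and divisible by $h_l$ near
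$\Gamma$, such that $\Im G_l\ge c'|z-o|^2$ on $K$ for some $c'>0$.
\end{lemma}
\begin{proof}
Choose $\delta$ so small that $z_+z_-\ne0$, $|k|\le1$ and $|h_l|\le1$ on
$K_0=\{z\in K:|z-o|\le2\delta\}$. Write $X=X_1\cup X_2$ with
\begin{align*}
    X_1=\Gamma\cup K_0, \qquad X_2=\{z\in K:|z-o|\ge\delta\}.
\end{align*}
Then $X_1\cap X_2\subset K_0\setminus\{o\}$. On $K_0\setminus\{o\}$, \eqref{margin} shows that
$h_l$ avoids the closed negative imaginary axis. So $1/h_l$ and a branch of $\log h_l$ are
holomorphic near $X_1\cap X_2$. By Lemma~\ref{lem:convex}, (F1) and (F2), near
$X_1\cap X_2$ we have
\begin{align*}
    \log h_l=g_1-g_2, \qquad 1/h_l=g_1'-g_2',
\end{align*}
with $g_i$ and $g_i'$ holomorphic near $X_i$. For a constant $C>0$, define
\begin{align*}
    \sigma=\begin{cases} h_le^{-g_1} & \text{near }X_1,\\ e^{-g_2} & \text{near }X_2,\end{cases}
    \qquad\qquad
    \Psi=\begin{cases} 1/h_l-g_1'-iC & \text{near }X_1,\\ -g_2'-iC & \text{near }X_2.\end{cases}
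\end{align*}
The function $\sigma$ is holomorphic near $X$, and its only zero on $K$ is $o$. By
\eqref{margin}, if $C$ is large then $-\Im\Psi\ge1$ on $K\setminus\{o\}$, and
\begin{align*}
    -\Im\Psi\ge1+\frac{c\,|k|^2}{2|h_l|^2} \qquad\text{on }K_0\setminus\{o\}.
\end{align*}
Near $o$ we have $1/\Psi=h_l/(1-h_l(g_1'+iC))$. Hence $\beta=1/(\sigma\Psi)$ is holomorphic
near $K$. On $K_0\setminus\{o\}$ we have $|\Psi|\le C'/|h_l|$, and $|h_l|^2+|k|^2$ is
comparable to $|z-o|^2$. It follows that on all of $K$
\begin{align*}
    \Im(\sigma\beta)=\Im(1/\Psi)\ge2c'|z-o|^2
\end{align*}
for some $c'>0$.

The Taylor series of $\beta$ converges in $C^1(K)$. So for any $\delta'>0$ there is a
polynomial $p$ with $|p-\beta|\le\delta'|z-o|$ on $K$. Since $|\sigma|\le C'|z-o|$ on $K$,
the function $G_l=\sigma p$ has the required properties when $\delta'$ is small.
\end{proof}

Our cutoff is
\begin{align*}
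    \chi_N=1-\prod_l\big(1-e^{iNG_l}\big)^2 .
\end{align*}
It is holomorphic near $X$, and $1-\chi_N$ is divisible by $h^2$ near $\Gamma$. The following
estimate is of the kind used for maximum-norm stability of difference schemes
\cite{thomee1965}.

\begin{lemma} \label{lem:cutoff}
If $g$ is a polynomial with $g(o)=0$, then $\|g\chi_N\|=\order(N^{-1/2})$.
\end{lemma}
\begin{proof}
The function $\chi_N$ is a fixed linear combination of functions $e^{iNG}$, where each $G$
is a nonempty sum of the $G_l$. Consider one of them on the torus
$z=(e^{i\theta_1},e^{i\theta_2})$, $\theta\in[-\pi,\pi]^2$. There $G(0)=0$ and
$\Im G\ge c''|\theta|^2$, so $\nabla G(0)$ is real. Choose $\nu_0\in\mathbb Z^2$ within
distance one of $N\nabla G(0)$, and put $\varphi=g\,e^{i(NG-\nu_0\cdot\theta)}$. The norm
$\|ge^{iNG}\|$ is the sum of the moduli of the Fourier coefficients $\hat\varphi_\nu$.

The phase $NG-\nu_0\cdot\theta$ has gradient $\order(1+N|\theta|)$ and second derivatives
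$\order(N)$. Therefore
\begin{align*}
    |\varphi|\le C|\theta|e^{-c''N|\theta|^2}, \qquad
    |\Delta\varphi|\le C\big(1+N|\theta|+N^2|\theta|^3\big)e^{-c''N|\theta|^2},
\end{align*}
so $\|\varphi\|_{L^2}\le C/N$ and $\|\Delta\varphi\|_{L^2}\le C$. Splitting the sum at
$|\nu|=\sqrt N$ and using the Cauchy--Schwarz inequality gives
\begin{align*}
    \sum_\nu|\hat\varphi_\nu|
    \le C\sqrt N\,\|\varphi\|_{L^2}+\frac{C}{\sqrt N}\|\Delta\varphi\|_{L^2}
    \le\frac{C}{\sqrt N}. \tag*{\qedhere}
\end{align*}
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be given by Theorem~\ref{thm:stability}, and set
\begin{align*}
    P^*=1+(\tilde a-1)\chi_N, \qquad Q^*=T+(\tilde b-T)\chi_N .
\end{align*}
By Lemma~\ref{lem:cutoff} we can fix $N$ so that $\|P^*-1\|+\|Q^*-T\|<\eta/2$. Near $\Gamma$,
Lemma~\ref{lem:ab} and the divisibility of $1-\chi_N$ give
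\begin{align} \label{Fstar}
    F^*:=P^*L-iQ^*M=h\,\big((z_+z_-)^n+\order(h)\big).
\end{align}
So $F^*/h$ is holomorphic and nonzero near $\Gamma$.

If $f$ is real, then $X$, $\tilde a$ and $\tilde b$ are invariant under conjugation, which
acts on functions by $g(z)\mapsto\overline{g(\bar z)}$. In cases (b) and (c) they are also
invariant under the exchange of $z_+$ and $z_-$. These operations preserve $\|\cdot\|$ and
preserve $h$ up to sign. Averaging $\chi_N$ over them makes $P^*$ and $Q^*$ invariant,
without affecting the norm bound or \eqref{Fstar}.

It remains to replace $P^*$ and $Q^*$ by polynomials without creating branch points. Let
$d(k)=k^{m+1}$ in cases (a) and (b), and $d(k)=k^m(f(k)-f(-k))$ in case (c). Let $Z$ be the
finite set of points of $\Gamma$ at which $d=0$, and let $J=2\deg d$. By (F1), there are
polynomials $P,Q$ arbitrarily close to $P^*,Q^*$ on a fixed neighborhood of $X$. After adding
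small Hermite interpolants, we may assume that the differences vanish to order $J$ on $Z$.
After averaging, we may assume that $P$ and $Q$ have the symmetries of $P^*$ and $Q^*$.

Uniform convergence near $K$ implies convergence in $\|\cdot\|$. So \eqref{small} holds, and
Theorem~\ref{thm:stability} and Section~\ref{sec:isotropic} provide a causal relaxation system
of the required kind. By Cauchy's estimates, its function $F$ satisfies
\begin{align} \label{close}
    |F-F^*|\le\delta\operatorname{dist}(\cdot,Z)^J
\end{align}
on a fixed neighborhood of $\Gamma$, where $\delta$ is as small as we wish.

Before choosing $\delta$, fix $r>1$ close to one so that $d$ has no zeros in $1<|k|\le r$,
and fix a small $\kappa>0$. For $|k|\le r$ with $d(k)\ne0$, consider the disc
\begin{align*}
    |\omega-f(k)|\le\kappa|d(k)|
\end{align*}
in the $\omega$-plane. If $r-1$ and $\kappa$ are small, \eqref{Fstar} and \eqref{close} hold
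on it. In case (c) we also have $|h_2|\ge|f(k)-f(-k)|/2$ there. Hence $F^*$ has exactly one
zero in the disc, and on the boundary circle $|F^*|\ge c_\kappa|d(k)|^2$ with $c_\kappa>0$
independent of $k$. On that circle, $\operatorname{dist}(\cdot,Z)$ is at most a constant
times the distance from $k$ to the zeros of $d$ in the closed unit disc. By the choice of
$J$, \eqref{close} then gives $|F-F^*|\le C\delta|d(k)|^2$.

For small $\delta$, Rouch\'e's theorem shows that $F$ has exactly one zero $\omega(k)$ in the
disc. This zero is simple, so it depends holomorphically on $k$. The bound
$|\omega(k)-f(k)|\le\kappa|d(k)|$ makes the singularities at the zeros of $d$ removable. It
also gives \eqref{error} for small $\kappa$, because $|d(k)|\le C|k|^{m+1}$.

By \eqref{F}, $\omega(k)$ is a mode of the system. In case (a) it is a simple eigenvalue for
$k\neq0$, since the factors $\omega\mp k+i/\tau$ do not vanish near $\Gamma$. It is simple for
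$k=0$ by the form of $B$. By uniqueness of the zero, $\omega$ has the symmetries of $f$.
In case (c), $F$ is even in $k$, so $\omega(-k)$ is the second sound mode.
\end{proof}

\section{Optimal bounds on transport} \label{sec:bounds}
By Corollary~\ref{cor:landscape}, finding the best bound on a normalized transport
coefficient is a linear optimization problem over $\HH$. To solve such problems we use
\begin{align*}
    \lambda(k)=\frac{1-k^2}{\pi k}\log\frac{1+k}{1-k}
    =\frac2\pi-\frac4\pi\sum_{n\ge1}\frac{k^{2n}}{4n^2-1}.
\end{align*}
This function is continuous on the closed disc, and $\Re\lambda=|\Im k|$ on the unit circle.

\begin{lemma} \label{lem:two}
A holomorphic function $f$ on the unit disc with $f(0)=0$ belongs to $\HH$ if and only if
$\Re(\lambda+if)\ge0$ on the disc and $\Im f\le0$ on the interval $(-1,1)$.
\end{lemma}
\begin{proof}
Since $|\Im k|$ is subharmonic, $|\Im k|\le\Re\lambda$, so the conditions are necessary.
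Conversely, they imply that $\Im f-|\Im k|$ has upper limit at most zero at each boundary
point of the upper and lower half-discs. This function is harmonic in each half-disc, so the
maximum principle applies.
\end{proof}

The first condition leads to the moment problem of \cite{heller2024}. The second condition
decides which of the resulting bounds are sharp.

\subsection{Diffusion at every order}
Write $f\in\HH_d$ as $f=i\sum_{n\ge1}\beta_{2n}k^{2n}$. By the Herglotz representation in the
variable $k^2$, the first condition of Lemma~\ref{lem:two} means that
\begin{align} \label{herglotz}
    \lambda+if=\frac2\pi\int_{-1}^1\frac{1-k^4}{1-2tk^2+k^4}\,d\mu(t)
\end{align}
for a probability measure $\mu$. Comparing coefficients gives
\begin{align} \label{moments}
    \int_{-1}^1\cos(n\arccos t)\,d\mu(t)=-\frac\pi4\beta_{2n}-\frac1{4n^2-1}.
\end{align}

We recall the Markov--Krein theorem \cite[Ch.~III]{karlin1966}. Among the probability measures
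on $[-1,1]$ with given moments up to order $m$, a single measure $\bar\mu$ maximizes
$\int\varphi\,d\mu$ for all smooth $\varphi$ with $\varphi^{(m+1)}>0$. If the moments
determine the measure, $\bar\mu$ is that measure. Otherwise it is the quadrature rule with a
node at $t=1$ that is of Gauss--Radau type for even $m$ and of Gauss--Lobatto type for odd $m$.

\begin{thm} \label{thm:diffusion}
Real numbers $\beta_2,\dots,\beta_{2m}$ are a limit of normalized coefficients of diffusive
modes of causal relaxation systems if and only if \eqref{moments} holds for $n\le m$ for some
probability measure, and the associated measure $\bar\mu$ satisfies
\begin{align} \label{test}
    \int_{-1}^1\frac{1-x^4}{1-2tx^2+x^4}\,d\bar\mu(t)\ge\frac{1-x^2}{2x}\log\frac{1+x}{1-x},
    \qquad 0<x<1 .
\end{align}
\end{thm}
\begin{proof}
By Corollary~\ref{cor:landscape} and compactness, the limits in question are the initial
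coefficients of functions in $\HH_d$. By Lemma~\ref{lem:two} and \eqref{herglotz}, such
functions correspond to the measures $\mu$ that satisfy \eqref{test} in place of $\bar\mu$.
For each $x$, all $t$-derivatives of the integrand are positive. So if some measure with the
given moments satisfies \eqref{test}, then $\bar\mu$ does.
\end{proof}

\subsection{The diffusivity and the next coefficient}
The measure $\delta_1$ satisfies \eqref{test}, since the left side is then at least one and
the right side is at most one. It gives $\beta_2=-16/(3\pi)$, the smallest value permitted by
\eqref{moments}. Hence, over rotation-invariant causal relaxation systems in any dimension,
\begin{align*}
    \sup DR=\frac{16}{3\pi}.
\end{align*}

For $m=2$, $\bar\mu$ has the form $\alpha\delta_1+(1-\alpha)\delta_t$. The closure of the
attainable set is therefore
\begin{align*}
    \beta_2=-\frac4\pi\Big(\alpha+(1-\alpha)t+\frac13\Big), \qquad
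    \beta_4=-\frac4\pi\Big(\alpha+(1-\alpha)(2t^2-1)+\frac1{15}\Big),
\end{align*}
where $(\alpha,t)\in[0,1]\times[-1,1]$ ranges over the pairs that satisfy \eqref{test}.
The bounds given in \cite{heller2024}, for $-16/(3\pi)\le\beta_2\le0$, are
\begin{align*}
    -\frac{64}{15\pi}\le\beta_4\le\frac{256-15\pi\beta_2(8+3\pi\beta_2)}{90\pi}.
\end{align*}

The lower bound is optimal for every such $\beta_2$. Indeed, it corresponds to $t=-1$ and
$1/3\le\alpha\le1$. For $\alpha=1/3$ this measure is the $\bar\mu$ of $f=0$ with $m=1$, so it
satisfies \eqref{test}. The other values of $\alpha$ follow by convexity.

The upper bound is not optimal unless $\beta_2=-16/(3\pi)$. Equality in it forces
$\mu=\delta_t$, and $t<1$ for the other values of $\beta_2$. As $x\to1$, the left side of
\eqref{test} is then $\order(1-x)$, while the right side is asymptotic to
$(1-x)|\log(1-x)|$. So equality does not occur in $\HH_d$, and by compactness the true bound
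is strictly smaller.

\subsection{Sound attenuation}
For a sound mode $\omega=vk-\frac i2\Gamma_sk^2+\dots$, the bound of \cite{heller2024} is
\begin{align} \label{soundbound}
    R\,\Gamma_s\le\frac{32}{3\pi}-\pi v^2 .
\end{align}
Normalize $R=1$ and write
$\lambda+if=\frac2\pi\int\frac{e^{i\theta}+k}{e^{i\theta}-k}\,d\mu(\theta)$, with $\mu$ a
probability measure on the circle. Then
\begin{align*}
    v=-\frac4\pi\int\sin\theta\,d\mu, \qquad
    \Gamma_s=\frac{32}{3\pi}-\frac{16}\pi\int\sin^2\theta\,d\mu .
\end{align*}
Equality in \eqref{soundbound} forces $\sin\theta=-\pi v/4$ on the support of $\mu$. For
$v\neq0$ the support then avoids $\theta=0$, so $\Re(\lambda+if)(x)=\order(1-x)$ as $x\to1$.
Comparing with $\lambda(x)$ gives $\Im f(x)>0$ near $x=1$, which is excluded. Thus
\eqref{soundbound} is not optimal for any nonzero sound speed. The optimal bound is the
maximum of $\Gamma_s$ over the measures with the given $v$ whose Poisson integral is at least
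$\pi\lambda/2$ on $(-1,1)$. For $0<|v|<1$ it is approached by the fluids of
Theorem~\ref{thm:main}(c).

\section{Discussion} \label{sec:discussion}
For a single hydrodynamic mode, in units of its radius of convergence, inequality
\eqref{causal} contains everything that causality and stability imply. The closure of the
attainable region does not shrink if one requires finitely many fields, a global spectral
curve, a symmetric hyperbolic form, or the damping of all nonconserved fields. For diffusion
and sound it does not shrink under rotation invariance either, nor under the relativistic
relation between energy flux and momentum density.

The construction also indicates what a stronger bound would have to use. By \eqref{small},
the closure $P/Q$ is nearly constant at all real frequencies and wavenumbers, while the
hydrodynamic mode follows a prescribed curve through the complex domain. Additional
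constraints must come from further physical assumptions or from other scales, as in
\cite{serantes2026}.

Several questions are left open:
\begin{itemize}
    \item how many fields are needed to come within a given distance of the boundary, since
          our use of (F1) gives no rate;
    \item the joint attainable region for sound and shear modes when the stress tensor is
          symmetric, since the fluids of Theorem~\ref{thm:main}(c) have no shear viscosity;
    \item anisotropic dispersion relations in several dimensions, for which the proof of
          Lemma~\ref{lem:convex} does not apply;
    \item whether a dissipationless point of $\HH$ can be approached by systems with
          $B+B^*=0$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{brants2026}
R. Brants. Causal UV completions of relativistic hydrodynamics. arXiv:2605.21377, 2026.

\bibitem{cattaneo1958}
C. Cattaneo. Sur une forme de l'\'equation de la chaleur \'eliminant le paradoxe d'une
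propagation instantan\'ee. \emph{C. R. Acad. Sci. Paris}, 247:431--433, 1958.

\bibitem{gavassino2026}
L. Gavassino. How acausal equations emerge from causal dynamics. arXiv:2604.07031, 2026.

\bibitem{heller2023}
M. P. Heller, A. Serantes, M. Spali\'nski, and B. Withers. Rigorous bounds on transport from
causality. \emph{Phys. Rev. Lett.}, 130:261601, 2023.

\bibitem{heller2024}
M. P. Heller, A. Serantes, M. Spali\'nski, and B. Withers. The space of transport coefficients
allowed by causality. \emph{Nature Phys.}, 20:1948, 2024. arXiv:2305.07703.

\bibitem{hormander1990}
L. H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}.
North-Holland, third edition, 1990.

\bibitem{israel1979}
W. Israel and J. M. Stewart. Transient relativistic thermodynamics and kinetic theory.
\emph{Ann. Phys.}, 118:341--372, 1979.

\bibitem{karlin1966}
S. Karlin and W. J. Studden. \emph{Tchebycheff Systems: With Applications in Analysis and
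Statistics}. Interscience, 1966.

\bibitem{ketcheson2024}
D. I. Ketcheson and A. Biswas. Approximation of arbitrarily high-order PDEs by first-order
hyperbolic relaxation. arXiv:2405.16841, 2024.

\bibitem{pajer2026}
E. Pajer and B. Salehian. Microcausality bounds on real dispersion relations.
arXiv:2611.38176, 2026.

\bibitem{serantes2026}
A. Serantes. Rigorous bounds on transport for hydrodynamic models. arXiv:2612.02945, 2026.

\bibitem{stout2007}
E. L. Stout. \emph{Polynomial Convexity}. Birkh\"auser, 2007.

\bibitem{thomee1965}
V. Thom\'ee. Stability of difference schemes in the maximum-norm.
\emph{J. Differential Equations}, 1:273--292, 1965.

\end{thebibliography}

\end{document}
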